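# What Can Be Implemented Without Fairness?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Justness is the assumption that an enabled event eventually occurs unless something interferes with it. Under justness, Petri nets with read arcs can implement mutual exclusion and ordinary nets cannot. We answer the corresponding question for arbitrary specifications. We characterise, by a game, exactly which sets are the just failures of a net with read arcs. Such nets capture every formalism whose interference relation is fixed. For regular specifications, implementability is decidable, and a finite most general implementation can be computed. Read arcs nevertheless cannot replace weak fairness: they cannot implement a counting semaphore. For ordinary nets, implementability is undecidable, and so is the question whether a single read arc can be eliminated.

## 1. Introduction

**Previous results.** Vogler [17] introduced what is now called the just failures preorder. Van Glabbeek [8] proved that it is the must-testing preorder under justness. He also showed that it is the coarsest precongruence preserving linear-time properties under justness. These results say when one system refines another. They do not say which behaviours systems can have.

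What is known about that question concerns particular problems.

- Ordinary nets and CCS cannot implement mutual exclusion or fair schedulers without fairness (Kindler and Walter [12], Vogler [17], van Glabbeek and Höfner [9]).
- Read arcs [17] or signals [6] suffice for mutual exclusion.
- Corradini, Di Berardini and Vogler [4] showed that finite-state processes need reading to have the just language a\*b. They also translated safe nets with read arcs into a process algebra.
- Recent work [10] model-checks given algorithms under various interference relations.

Van Glabbeek's Open Problems 6a and 6c [7] ask how the formalisms that capture mutual exclusion compare. They also ask for a simple language into which all common process algebras translate, preserving both strong bisimilarity and liveness under justness. To my knowledge, no characterisation of the just failure sets was known, nor the decidability status of implementability, with or without read arcs.

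**New results.** The precise statements are Theorems 1–5 in Section 2. They give the following strict hierarchy.

| Model | Failure sets | Implementability of regular specifications |
|---|---|---|
| Ordinary nets, justness | membership undecidable | undecidable |
| Nets with read arcs, justness; equivalently, any fixed interference relation | characterised by the stack game | decidable |
| Weak fairness; equivalently, state-dependent interference | characterised by the loose stack game | decidable |

Theorem 1 answers the whole-system version of Open Problem 6c for formalisms with fixed interference. It is not an operator-by-operator translation. Theorem 4 shows that the restriction to fixed interference cannot be dropped.

**Borrowed ideas.** Condition (H1) below adapts an axiom of CSP [2]. Condition (H2) is in the tradition of realisability and receptiveness [1, 5] and of the game characterisation of I/O automata [15]. Lemma 1 uses a latest appearance record [11]. Comparing two independent output streams is a standard source of undecidability in distributed synthesis [13, 16]. There the architecture is prescribed, whereas here the specification itself must force the independence.

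## 2. Definitions and results

Throughout, A is a finite set of visible actions, τ ∉ A, and A^∞ = A\* ∪ A^ω. Nets are labelled place/transition nets with read arcs, as in [8], with countably many places and transitions. A net is *ordinary* if it has no read arcs. It is *safe* if no reachable marking has two tokens on a place.

### Systems

A *system* consists of countably many states, an initial state, countably many *events* labelled in A ∪ {τ}, and *steps* q –u→ q′, where u is an event. An event t is *enabled* in q if q has a t-step. There is also a relation "step x *disturbs* event t", subject to two conditions:

- every t-step disturbs t;
- if t is enabled before a step that does not disturb it, then t is enabled after that step.

A system is *finite* if it has finitely many states and events. Two kinds of system matter here.

A system is **static** if whether a u-step disturbs t depends only on u and t. A net is a static system on its reachable markings: u disturbs t iff u = t or u consumes from a place that t consumes from or reads. Nets with inhibitor arcs are also static, if filling an inhibiting place counts as disturbance. So are the transition systems with a concurrency relation used in the conference version of [10], after any renaming and hiding.

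A system is **weakly fair** if a step disturbs t exactly when it is a t-step or t is not enabled after it.

An event is *pending* on a finite or infinite path π if it is enabled at some state of π and no later step disturbs it. Let pend(π) be the set of labels of pending events. Let trace(π) be the sequence of visible labels of π. The *failure set* of a system 𝒟 is

F(𝒟) = { (trace(π), X) : π a path from the initial state, X ⊆ A, pend(π) ∩ (X ∪ {τ}) = ∅ }.

For nets this is the set of just failures of [8]. We say that 𝒟′ *refines* 𝒟 if F(𝒟′) ⊆ F(𝒟). For nets, this is the just must-testing preorder [8]. In a weakly fair system, "pending" means "from some point on always enabled and never taken", which gives classical weak fairness.

Write 𝒟 ≅ 𝒟′ if the two trees of finite paths are isomorphic, as trees labelled over A ∪ {τ}, in such a way that corresponding finite or infinite paths have the same pend. This implies both strong bisimilarity and equality of failure sets.

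### Specifications

A *specification* is a set S of pairs (σ, X), with σ ∈ A^∞ and X ⊆ A, that is closed under shrinking X. A system *implements* S if its failure set is contained in S.

Call S *regular* if, for each X, the finite and the infinite words σ with (σ, X) ∈ S form a regular and an ω-regular language, respectively. Call S *analytic* if, for each X, these infinite words form an analytic set. Analytic sets are projections of the branch sets of countable trees, so they are accepted by countable Büchi automata.

The *residual* of S after u ∈ A\* is u⁻¹S = {(σ, X) : (uσ, X) ∈ S}. Put Pre(S) = {u : u⁻¹S ≠ ∅}. A regular specification has finitely many residuals, and they are computable.

### The stack game

A *stack* is a finite sequence γ = (a₁, k₁)…(aₙ, kₙ) of *entries*, with distinct labels aᵢ and numbers 0 ≤ kᵢ < i. We write γ|k for its first k entries, and ≤ for the prefix order.

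Builder and User play with a stack whose labels lie in A. It is initially empty. Each round has two moves.

1. Builder pushes zero or more entries, so that the result is a stack.
2. User either stops or picks any entry (a, k). In the second case, a is appended to the trace and the stack is cut down to its first k entries.

The *outcome* is (σ, A∖B), where σ is the trace and B is the set of labels of entries that are never removed. In a stopped play, these are the entries of the final stack. A specification S is *winnable* if Builder has a strategy all of whose outcomes lie in S.

Thus, when offering an action, Builder must commit to which older offers will survive it. In the *loose* game there is no such commitment: Builder may change the numbers of existing entries at the start of each round.

For T ⊆ A\*, define

- D_T(σ) = {a : σa ∉ T} if σ is finite;
- D_T(σ) = {a : ua ∉ T for infinitely many prefixes u of σ} if σ is infinite.

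A nonempty specification F, with T = Pre(F), is **healthy** if

- **(H1)** (σ, X) ∈ F implies (σ, X ∪ D_T(σ)) ∈ F, and
- **(H2)** u⁻¹F is winnable for every u ∈ T.

It is *loosely healthy* if the same holds with the loose game.

### Results

**Theorem 1 (universality of read arcs).** Every static system is ≅ to a safe net, which is finite if the system is.

Moreover, every static system is strongly bisimilar to, and has the same failures as, a process τ_I(f(K ∥ B₁ ∥ … ∥ Bₙ)) of the algebra CCSPS of [8]. Here K is sequential and signal-free, each Bᵢ has at most two states and one signal, and n is bounded in terms of |A|.

**Theorem 2 (exact expressive power).** For a specification F, the following are equivalent:

1. F is the failure set of a net.
2. F is the failure set of a static system.
3. F is healthy and analytic.

The same holds with "finite safe net", "finite static system" and "healthy and regular".

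**Theorem 3 (synthesis).** A specification S has a static implementation iff it is winnable. For regular S this is decidable. If S is regular and winnable, one can compute a finite safe net N_S such that a static system implements S iff it refines N_S.

Let **Sem** be the weakly fair counting semaphore with two permits and three clients. Its states are the sets H ⊆ {1,2,3} with |H| ≤ 2, initially ∅. Its events are the visible actions Pᵢ and Vᵢ. The event Pᵢ adds i to H, and is enabled iff i ∉ H and |H| < 2. The event Vᵢ removes i, and is enabled iff i ∈ H.

**Theorem 4 (what fairness adds).**

1. Weakly fair systems and arbitrary systems have the same failure sets, namely the loosely healthy analytic specifications. Finite ones give exactly the loosely healthy regular specifications. A specification has a weakly fair implementation iff it is loosely winnable, and this is decidable for regular specifications.
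2. No static system refines Sem. In particular, no finite or infinite net with read arcs does.

**Theorem 5 (ordinary nets).** From an instance of Post's correspondence problem one can compute a regular specification S, and a finite safe net N⁺ with exactly one read arc, such that the following are equivalent:

- (a) The instance has a solution.
- (b) Some finite safe ordinary net implements S.
- (c) Some finite safe ordinary net has the same failures as N⁺.
- (d) Some ordinary net refines N⁺.
- (e) Some ordinary net implements S.

Hence each of (b)–(e) is undecidable. Moreover, when a finite safe net has an equivalent finite safe ordinary net, the size of the smallest one has no computable bound.

## 3. Proof of Theorem 1

A *stack machine* is a countable directed multigraph with an initial state. Each state s carries a stack γ(s) with labels in A ∪ {τ}. Each edge, or *step*, from s to s′ has a *type* (a, k), consisting of a label a and a *height* k. We require:

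- γ(s) and γ(s′) have at least k entries, and γ(s)|k = γ(s′)|k;
- each entry (a, k) of γ(s) has a designated *default step* from s, of type (a, k).

The machine is *full* if the label of every step from s occurs in γ(s).

For a finite path, pend is the set of labels of the steps leaving its last state. For an infinite path, let m be the liminf of its heights. The first m stack entries are eventually constant. They form the *permanent part* of the path, and pend is the set of their labels. Failures and ≅ are defined as for systems.

**Lemma 1.** Every static system is ≅ to a full stack machine, which is finite if the system is.

*Proof.* Enumerate the set E of events. The machine has states (q, n, L). Here q is a state of the system, n ≤ |E| is a natural number, and L is a finite list of distinct events enabled in q. The list must contain every enabled event among the first n, and at least one event for each enabled label. Start in any such triple with q initial.

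Each step x from q to q′ gives one step from (q, n, L) to (q′, min(n+1, |E|), L′). To obtain L′, delete from L the events that x disturbs. Then append events, by a fixed rule, to meet the requirements.

The *heads* e₁, …, e_r of L are the first events of each label, in list order. The height k(x) is the largest k ≤ r such that x disturbs none of e₁, …, e_k. For each i, choose an eᵢ-step xᵢ as default. Let the i-th stack entry consist of the label of eᵢ and the number k(xᵢ), which is less than i.

After a step of height k, the events e₁, …, e_k are still the first k heads. Since the system is static, k(xᵢ) depends only on e₁, …, eᵢ. So the first k entries are preserved, and we have a full stack machine. It has the same tree of paths as the system, and the same pend on finite paths.

Consider an infinite path. The heads in its permanent part are eventually constant and undisturbed, so they are pending. Conversely, let t be pending. From some point on, t is in the list and is never deleted. The part of the list before t can then only shrink. So eventually no event up to and including t is ever disturbed. The heads in this part belong to the permanent part, and one of them has the label of t. ∎

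The difficulty in the next lemma is that a transition must remain undisturbed while the state it acts on keeps changing. We let it merely record that it has fired. These records can be replayed later, because their order is determined.

**Lemma 2.** Every stack machine is ≅ to a safe net, which is finite if the machine is.

*Proof.* For a nonempty stack J with top entry (a, k), put J⁻ = J|k and I(J) = {J′ : J⁻ < J′ ≤ J}.

A *configuration* is a tuple C = (s, K; J₁, …, J_m), with m ≥ 0 and each Jᵢ nonempty, such that

K ≤ γ(s), J₁ ≤ K, and Jᵢ₊₁ ≤ Jᵢ⁻.

Its *live stack* P(C) is K if m = 0, and J_m⁻ otherwise. Its *state* st(C) is reached from s by taking, in turn, the default steps of the top entries of J₁, …, J_m. By induction on m, this is well defined and P(C) ≤ γ(st(C)). The sets I(Jᵢ) are pairwise disjoint.

The net has *control places* c_{s,K}, and places p_J and f_J for all nonempty stacks J. The marking μ(C) consists of

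- the place c_{s,K};
- the *flags* f_{J₁}, …, f_{J_m};
- the places p_J for all nonempty J ≤ K that lie in no I(Jᵢ).

The initial marking is that of the configuration with s initial, K empty and m = 0. There are two kinds of transition.

- For each nonempty stack J, the transition x_J has the label of the top entry of J. It reads p_{J′} for all nonempty J′ ≤ J⁻, consumes p_{J′} for all J′ ∈ I(J), and produces f_J.
- Let C be a configuration, and let z be a step of type (a, k) from r = st(C) to r′ that is not the default of an entry of P(C). The transition y_{C,z} has label a. It reads p_J for all nonempty J ≤ P(C) with |J| ≤ k. It consumes the rest of μ(C). It produces the rest of the marking of the flagless configuration (r′, γ(r)|k).

We determine the transitions enabled at μ(C). The transition x_J needs p_{J′} for every nonempty J′ ≤ J. So it is enabled iff J ≤ P(C), and firing it appends J to C.

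A transition y_{C′,z} is enabled iff μ(C′) ⊆ μ(C). This forces C′ = C, for the following reason. The control places agree, and each flag of C′ is a flag of C. If f_J is a flag of C, then p_J is unmarked in C and hence in C′. So J ∈ I(J′) for some flag f_{J′} of C′, and disjointness in C gives J = J′. Thus the flags agree, and their order is determined by length.

It follows that every reachable marking has the form μ(C), so the net is safe. The transitions enabled at μ(C) correspond bijectively to the steps from st(C), respecting labels and targets. This gives the tree isomorphism, and equality of pend on finite paths.

Now take an infinite path. Each x-transition shortens the live stack, so y-transitions occur infinitely often. Each of them consumes the control token, so no y-transition is pending.

A transition fired at C, corresponding to a step of height k, has three properties:

- it consumes no p_J with J ≤ P(C) and |J| ≤ k;
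- if k < |P(C)|, it consumes p_J for J = P(C)|(k+1);
- the new live stack is γ(st(C))|k.

Therefore x_J is pending iff eventually all stacks begin with J and all heights are at least |J|. This says that J is a prefix of the permanent part. So pend is preserved. ∎

Lemmas 1 and 2 prove the first part of Theorem 1.

For the second part, we translate this net place by place (compare [4]). Give each x_J its own name. Give two y-transitions the same name if they have the same label and the same arcs to and from non-control places. The numbers of names and of non-control places are bounded in terms of |A|. We use the names as auxiliary actions.

The sequential process K has an identifier for each control place, with a summand for each y-transition that consumes it. For each non-control place p, and each name r that reads p, take the component

Full = r ▷ Σ_{n consumes p} n.Nextₙ,  Empty = Σ_{n produces p without consuming it} n.Full.

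Here r ▷ emits the signal r, which is a read arc in the net semantics. Nextₙ is Full if n also produces p, and Empty otherwise. Take one further copy without the signal, and start all copies in Empty. Compose all components, synchronising on shared names. Then restore the labels by relabelling and hiding.

The resulting net is the one above, with places duplicated, complement places added, and possibly indistinguishable transitions or control places merged. By safety, complement places do not change enabledness.

They also add no disturbance between simultaneously enabled transitions. Suppose that distinct enabled transitions u and t both produce p without consuming it. If u did not already disturb t, firing u and then t would violate safety. So strong bisimilarity and failures are preserved. ∎

## 4. Proofs of Theorems 2 and 3

A strategy of Builder is a τ-free stack machine. Its states are the histories just after Builder's moves, and its steps are User's picks. Its failures are the outcomes, closed under shrinking X. A finite-memory strategy gives a finite machine.

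We use the Büchi–Landweber theorem [3]: in a game on a finite graph with an ω-regular winning condition, the winner is decidable and has a computable finite-memory winning strategy. There are finitely many stacks, so this applies to both stack games for regular specifications, after padding stopped plays with a dummy move.

The next lemma shows that internal steps, including divergence, give no power beyond the game.

**Lemma 3.** The failure set of a full stack machine, started in any state, is winnable.

*Proof.* Builder maintains a path of the machine whose trace is the trace played so far. The invariant is that, at the start of a round, the game stack O is a prefix of γ(s), where s is the last state of the path.

Let η be the path from s that takes the default step of the τ-entry for as long as there is one. Define a finite prefix η′ of η, and a stack Γ, as follows.

- If η is finite, let η′ = η and let Γ be its last stack.
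- If η is infinite, let h be the liminf of its heights. Let η′ end with a step of height h after which no smaller height occurs. Let Γ be the first h entries of the last stack of η′.

The stack Γ has no τ-entry. In the infinite case, this is because the default step of an entry at position i ≤ h has height less than h. In both cases pend(η) is the set of labels of Γ; the finite case uses fullness.

Let j be the minimum of |O| and the heights in η′. Then O|j = Γ|j. Builder moves as follows.

- If j = |O|, she pushes the rest of Γ.
- If j < |O|, she pushes (a, min(k, j)) for each entry (a, k) of Γ whose label does not occur in O.

Now every label of Γ is on the game stack. If User stops, the path extended by η shows that the outcome is a failure.

If User picks an entry of O, Builder extends the path by that entry's default step from s, without executing η′. If User picks a newly pushed entry, she extends the path by η′ and then by the default step of the corresponding entry of Γ. In each case the invariant is restored. Moreover, the height to which the game stack is cut is the height of one of the machine steps added in that round.

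Consider an infinite play, with limit path π, and let m be the length of the permanent part of π. By the last observation, the game stack is eventually never cut below m. By the invariant, its first m entries are then the permanent part of π. So pend(π) is contained in the set B ⊆ A of labels of entries never removed. Hence the outcome is a failure. ∎

Winnable sets are nonempty. So Lemmas 1 and 3 also show that **the trace of every finite path of a static system 𝒟 lies in Pre(F(𝒟))**.

### Proof of Theorem 2

Conditions 1 and 2 are equivalent by Theorem 1.

*Necessity.* By Lemma 1, let F be the failure set of a full stack machine, and put T = Pre(F). The infinite paths with a given pend form a Borel set, and the trace map is Borel. So F is analytic. If the machine is finite, these sets of paths are ω-regular, and erasing τ shows that F is effectively regular.

By Lemma 3, F is nonempty. Each u ∈ T is the trace of a path to some state s. The failure set from s is winnable and contained in u⁻¹F, which gives (H2).

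Suppose a visible action a lies in pend(π). Then an a-step is available at all sufficiently late states of π, or at its last state if π is finite. Hence a ∉ D_T(trace(π)), which gives (H1).

*Sufficiency.* Let F be healthy and analytic. We build a stack machine with failure set F, finite if F is regular, and apply Lemma 2.

Let R range over the nonempty residuals of F. By (H2), there is a strategy machine G_R with F(G_R) ⊆ R. For each R and each B ⊆ A, take a separate countable Büchi automaton 𝔅_{R,B} accepting {σ ∈ A^ω : (σ, A∖B) ∈ R}. If F is regular, there are finitely many of these machines and automata, and we choose them finite.

Call B *available at R* if b⁻¹R ≠ ∅ for all b ∈ B. Let [B] be the stack of entries (b, 0) for b ∈ B, in a fixed order. Besides the machines G_R, our machine has three kinds of state.

| State | Exists when | Stack |
|---|---|---|
| wait(R) | always | (τ, 0) |
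| stop(R, B) | B is available at R and (ε, A∖B) ∈ R | [B] |
| run(R, B, q) | B is available at R, and q is a state of some 𝔅_{R′,B} | [B] followed by (τ, 0) |

The initial state is wait(F). In each of these states, the default step of (τ, 0) leads to the initial state of G_R. The default step of (b, 0) leads to the initial state of G_{b⁻¹R}. The following further steps are present whenever their targets exist.

- From wait(R): a step of type (a, 1) to wait(a⁻¹R), for each a ∈ A.
- From wait(R): steps of type (τ, 0) to stop(R, B) and to run(R, B, q₀), where q₀ is initial in 𝔅_{R,B}.
- From run(R, B, q): an a-step to run(a⁻¹R, B, q′), for each automaton transition q –a→ q′. Its height is |B| if q′ is accepting, and |B| + 1 otherwise.

The parameter R is always the residual of F after the trace so far.

Consider a path on which τ is not pending. It cannot end in a wait or run state, and it cannot stay among wait states forever. Three cases remain.

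- It enters some G_R. Then its failures lie in F, because F(G_R) ⊆ R.
- It ends in stop(R, B). Then pend = B and (ε, A∖B) ∈ R.
- It stays among run states and visits accepting states infinitely often. Then pend = B, and the automaton accepts the trace since the first run state.

So every failure of the machine lies in F.

Conversely, let (σ, X) ∈ F. By (H1), we may assume X ⊇ D_T(σ), where T = Pre(F). Put B = A∖X. If σ is finite, then B is available at σ⁻¹F. Follow σ through wait states and move to stop(σ⁻¹F, B).

If σ is infinite, then B is available at u⁻¹F for all sufficiently long prefixes u of σ, since A is finite. Follow wait states up to such a prefix, and then follow an accepting run on the rest of σ. In both cases we obtain a path with trace σ and pend = B. ∎

### Proof of Theorem 3

A specification with a static implementation is winnable, by Lemmas 1 and 3. Conversely, a winning strategy is a stack machine implementing S, and Lemma 2 turns it into a net. Decidability follows from [3].

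Now let S be regular and winnable. Define

W = {u ∈ A\* : v⁻¹S is winnable for every prefix v of u},

S° = {(σ, X) : all finite prefixes of σ lie in W, and (σ, X ∪ D_W(σ)) ∈ S}.

Both are effectively regular, and S° ⊆ S.

Let F ⊆ S be healthy, with T = Pre(F). By (H2), T ⊆ W, so D_W(σ) ⊆ D_T(σ). Then (H1) gives F ⊆ S°.

It remains to show that S° is healthy. Let u ∈ W and fix a winning strategy for u⁻¹S. If the trace v arises under this strategy, then (uv)⁻¹S is winnable: Builder first rebuilds the current stack and then continues the strategy. So uv ∈ W for every such v.

In an outcome (σ, A∖B), each b ∈ B can be picked in all sufficiently late rounds, or in the last round if the play stops. Hence B ∩ D_W(uσ) = ∅, and the outcome lies in u⁻¹S°. So u⁻¹S° is winnable for every u ∈ W. This gives Pre(S°) = W and (H2), and (H1) is then immediate.

Let N_S be the net that Theorem 2 provides for S°. Its construction is effective. ∎

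## 5. Proof of Theorem 4

### Part 1

Call a stack machine *loose* if a step of height k need only preserve the sequence of labels of the first k entries, and not their numbers. The labels of the permanent part are still well defined. The earlier proofs carry over as follows.

- Lemma 1 used staticness only to preserve the numbers. So every system is ≅ to a full loose machine.
- Lemma 3 holds for loose machines and the loose game. Builder starts each round by resetting the numbers in O to those in γ(s). The rest of the proof is unchanged, with stacks compared by their labels.
- A loose strategy is a loose machine. So the proof of Theorem 2 characterises the failure sets of loose machines as stated. The first paragraph of the proof of Theorem 3 carries over in the same way.

It remains to replace Lemma 2, by showing that every loose machine is ≅ to a weakly fair system.

Add to each state a bit β, and a bit β_a for each a ∈ A ∪ {τ}. A step of height k flips β, and flips β_a for each a that is not among the first k labels. The default step of an entry labelled a gets the event (a, β_a). Every other step x gets the event (x, β). Here the bits are those of the source state.

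On finite paths, pend is unchanged. On an infinite path, no event (x, β) is enabled in two consecutive states. An event (a, β_a) is eventually always enabled iff a is among the preserved labels of all late steps, that is, iff a lies in the permanent part. In that case it is eventually never taken, since a default step does not preserve its own entry. So pend is preserved, as is finiteness. ∎

### Part 2

By Theorem 3, it suffices to show that F(Sem) is not winnable. Suppose Builder has a winning strategy.

After each of her moves, the labels on the stack are exactly the actions enabled in Sem. If an enabled action were missing, User would win by stopping. If a disabled action were present, User would win by picking it.

User plays in phases, each starting and ending with H = ∅. He first picks P₃. After Builder's reply, the stack has entries for P₁, P₂ and V₃. Picking P₂ now would disable P₁, and Builder cannot remove entries. So **the number in the P₂-entry is less than the position of the P₁-entry**.

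User picks V₃ instead. There are two cases.

- (i) This removes the P₂-entry. Then the phase ends.
- (ii) The P₂-entry survives. Then User picks P₂ and then V₂, and the phase ends.

In case (ii) the P₁-entry is removed. Either V₃ removes it, or P₂ does, because surviving entries keep their positions and numbers.

Throughout the resulting infinite play, |H| ≤ 1. So P₁ is always enabled and never taken. If case (ii) occurs infinitely often, no P₁-entry stays forever. Otherwise, P₂ is eventually always enabled and never taken, yet no P₂-entry stays forever. Either way, the outcome refuses an action that is pending in Sem, a contradiction. ∎

This result concerns the usual semaphore interface, in which Pᵢ is a single synchronisation. It does not rule out protocols that split Pᵢ into a request and a grant.

It also separates two readings of justness discussed in [8, §4]. Sem is the obvious ordinary net, with two tokens on a shared place, under the *collective-token* reading considered there. So that reading cannot be simulated under the individual-token reading, even with read arcs.

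## 6. Proof of Theorem 5

In an ordinary net, two enabled transitions with disjoint presets can fire in either order, with the same result. We need an infinite version of this fact.

**Lemma 4.** Let π = t₁t₂… be an infinite path of an ordinary net, and let H ⊆ A ∪ {τ}. There is a finite or infinite sequence v₁, v₂, … of transitions with labels in H, and there are numbers n₁ < n₂ < …, with the following properties.

1. Every interleaving of a prefix of π with a prefix of v₁v₂…, in which each vⱼ comes after the nⱼ-th step of π, is a path.
2. The interleaving π′ that puts each vⱼ directly after the nⱼ-th step of π has pend(π′) ∩ H = ∅.

*Proof.* Put n₀ = 0. Let μ(n, j) be the initial marking plus the effects of t₁, …, tₙ and v₁, …, vⱼ. We maintain the invariant that, for n ≥ nⱼ, μ(n, j) is a marking that enables tₙ₊₁. So these markings form an infinite path, which we call *row j*. Row 0 is π.

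Go through a list in which every transition labelled in H appears infinitely often. Suppose row j is the latest row and t is the listed transition. If t is not pending on row j, do nothing. Otherwise put vⱼ₊₁ = t. Choose nⱼ₊₁ > nⱼ such that, for all n ≥ nⱼ₊₁, t is enabled at μ(n, j) and its preset is disjoint from that of tₙ₊₁. Commutation gives the invariant for row j+1. Property 1 follows.

Suppose that a transition t, labelled in H, is pending on π′ from the point μ(n, j) onwards. Then none of tₙ₊₁, tₙ₊₂, … disturbs t. Also, π′ subsequently meets every row from j on, and t is enabled there. So t is pending on all these rows. It is therefore inserted infinitely often. But each occurrence of t disturbs t, a contradiction. ∎

We also use a consequence of Theorem 3.

**(∗)** Suppose a net has no failure (u, H) with u ∈ H\*, where H ⊆ A. Then it has a path with trace in H^ω on which τ is not pending.

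Indeed, a winning strategy for its failure set must offer a letter of H after each trace in H\*, and User can always pick that letter.

### The specification

Let (uᵢ, vᵢ), for i ∈ I, be an instance of Post's problem [14] over an alphabet Δ. Let Y be the disjoint union of I, Δ and {#}. Let Z be a primed copy of Y, and put Σ = Y ∪ Z.

A *Y-block* is a nonempty concatenation of words i·uᵢ. A *Z-block* is the primed copy of a nonempty concatenation of words i·vᵢ. Blocks p and q′ *match* if p and q have the same projection to I and the same projection to Δ. The instance is solvable iff matching blocks exist.

A word over Σ has a *mismatch* if, for Θ = I or Θ = Δ, its projection to Θ ∪ {#} and the primed copies of these letters has a factor

\# #′ x₁ x₁′ … xₙ xₙ′ y z′,  where n ≥ 0, xᵢ ∈ Θ, y, z ∈ Θ ∪ {#} and y ≠ z.

Two facts follow.

- **(M1)** If p and q′ match, then no interleaving of finite or infinite prefixes of (#p)^ω and (#′q′)^ω has a mismatch. For x₁…xₙy and x₁…xₙz would both be prefixes of the common projection followed by #.
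- **(M2)** If p and q′ do not match, then some interleaving of #p# and #′q′#′ has a mismatch. To obtain it, alternate the letters of a projection on which they differ.

Let S consist of the pairs (σ, X) over Σ such that σ has no mismatch and, for each U ∈ {Y, Z}, one of the following holds:

- the projection of σ to U is finite, and U ⊄ X;
- that projection is an infinite sequence of U-blocks, each preceded by its delimiter (# or #′).

This specification is effectively regular.

**(a) ⇒ (b).** Given matching blocks, take two disjoint cycles, with one token each, spelling #p and #′q′. If a cycle moves only finitely often, its next transition is pending. Together with (M1), this shows that the net implements S.

**(e) ⇒ (a).** Let an ordinary net implement S. By (∗), it has a path π with trace in Y^ω. Apply Lemma 4 with H = Z ∪ {τ}. Then (trace(π′), Z) is a failure, so it lies in S. Hence both of its projections are infinite sequences of delimited blocks.

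Choose j such that the first j inserted transitions have trace #′q′#′, where q′ is a Z-block. Choose a segment of π, after its nⱼ-th step, with trace #p#, where p is a Y-block. By Lemma 4(1), every interleaving of these two words is a factor of the trace of a finite path. Such traces lie in Pre(S), so they have no mismatch. By (M2), p and q′ match.

### The net with one read arc

Put A = Σ ∪ {c, d, e}, with c, d, e new. We first build a finite safe ordinary net N. It starts with a τ-choice among the following disjoint branches.

*A branch for each B ⊆ Σ.* Take a finite automaton for {σ : (σ, Σ∖B) ∈ S}, with final states for finite words and Büchi states for infinite words. The places are its states and three further places g, h, g′. The branch starts with tokens on the initial state, on g and on h. Its transitions are:

- the automaton's transitions, where those entering a Büchi state also consume and return g;
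- for each final state, a τ-transition consuming that state's token and g;
- for each b ∈ B, a b-transition moving the token from h to g′;
- an e-transition consuming g, and an e-transition consuming g′.

Suppose e neither occurs nor is pending on a path through this branch. Then h is never consumed, so B ⊆ pend. Also, g is either consumed by a τ-transition, or consumed and returned infinitely often. So the trace is accepted. Conversely, each accepted word is the trace of a path with pend = B.

*One further branch.* It has places r, g, r′ and starts with r and g marked. There is a loop on r for each letter of Σ. An e-transition consumes g. A c-transition consumes r and g and marks r′. There is a loop on r′ for each letter of Σ ∪ {c}, and a τ-transition consuming r′. In this branch, e is pending unless c or e occurs.

Thus N has three properties.

- **(N1)** Let σ ∈ Σ^∞ and X ⊆ Σ. If (σ, X ∪ {e}) ∈ F(N), then (σ, X) ∈ S. If (σ, X) ∈ S, then (σ, X ∪ {c, d, e}) ∈ F(N).
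- **(N2)** If σ is a word over Σ ∪ {c} that contains c, then (σ, A) ∈ F(N).
- **(N3)** No path of N contains both c and e.

Let **N⁺ = c ▷ d.N**. That is, a new place holds the only initial token. A c-transition reads it. A d-transition consumes it and produces the initial marking of N. The failures of N⁺ are

- (cⁿ, X) with c, d ∉ X;
- (c^ω, X) with d ∉ X;
- (cⁿdσ, X) with (σ, X) ∈ F(N).

**(b) ⇒ (c).** Let Q be a finite safe ordinary net implementing S. Take unmarked copies of N and Q, and two marked places o₁ and o₂. Add three transitions:

- a c-loop on o₁;
- a d-transition that consumes o₁ and o₂ and starts N;
- a d-transition that consumes only o₂ and starts Q.

This net is finite, safe and ordinary. Its paths without d give the first two kinds of failure of N⁺, because the second d-transition is pending along c^ω. Paths through the first d-transition give exactly the third kind.

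A path through the second d-transition gives failures (cⁿdσ, X) with σ over Σ ∪ {c}. If σ contains c, then (σ, X) ∈ F(N) by (N2). Otherwise (σ, X ∩ Σ) ∈ F(Q) ⊆ S, and (σ, X) ∈ F(N) by (N1). So the net has the same failures as N⁺.

**(c) ⇒ (d)** is trivial.

**(d) ⇒ (e).** Let the ordinary net N′ refine N⁺. By (∗), it has a path with trace c^ω on which τ is not pending. Since (c^ω, {d}) ∉ F(N⁺), some d-transition is pending on this path. That transition commutes with all sufficiently late steps. Hence, for some n, a single marking μ is reached both with trace cⁿdc and with trace cⁿ⁺¹d.

By the first trace and (N3), no e-transition can ever fire from μ. No d-transition can either, since traces of N⁺ contain d at most once. Let Q be N′ started at μ, with all c-, d- and e-transitions deleted.

Take (σ, X) ∈ F(Q) with X ⊆ Σ. Viewed in N′, a witnessing path has at most one additional pending label, namely c. By the second trace,

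(cⁿ⁺¹dσ, X ∪ {e}) ∈ F(N′) ⊆ F(N⁺).

So (σ, X ∪ {e}) ∈ F(N), and (N1) gives (σ, X) ∈ S. Thus Q implements S.

This closes the cycle of implications, and undecidability follows from [14].

Finally, the failure sets of finite safe nets are effectively regular, so their equality is decidable. A computable bound on the size of an equivalent ordinary net would therefore decide (c) by exhaustive search. Hence no such bound exists. ∎
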